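\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\LC}{\mathrm{L}'_{\calC}}
\newcommand{\VC}{\mathrm{V}_{\calC}}
\newcommand{\AC}{\mathbf{A}_{\calC}}
\newcommand{\hAC}{\hat{\mathbf{A}}_{\calC}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bfiota}{\boldsymbol{\iota}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Proj}{\mathrm{Proj}}
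\newcommand{\vect}{\mathrm{vect}_\Bbbk}
\newcommand{\adCob}{\check{\mathbf{C}}\mathbf{ob}_{\calC}}
\newcommand{\Cat}{\mathbf{Cat}_\Bbbk}
\newcommand{\coCat}{\hat{\mathbf{C}}\mathbf{at}_\Bbbk}

\begin{document}

\title[A Short Construction of Non-Semisimple ETQFTs]
{A Short Construction of Non-Semisimple Extended TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of De Renzi's theorem that every modular category, semisimple
 or not, determines a once-extended 3-dimensional TQFT whose circle category is its
 ideal of projective objects. An adjunction reduces the problem to closed surfaces,
 where monoidality comes from rotating a sphere about its axis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify De Renzi's construction of Extended
Topological Quantum Field Theories (ETQFTs) from modular categories. Here a
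\textit{modular category} $\calC$ is a finite ribbon category with trivial M\"uger
center, and it may fail to be semisimple. An \textit{ETQFT} is a symmetric monoidal
2-functor from the 2-category $\adCob$ of admissible $\calC$-decorated cobordisms to
the 2-category $\coCat$ of additive and idempotent complete linear categories. These
notions are reviewed in Sections~\ref{S:TQFT}--\ref{S:target}. The result we prove is
\cite[Theorem~1.1]{D21}, and it is obtained by combining Theorem~\ref{T:monoidality}
with Proposition~\ref{P:circle}.

\begin{theorem}[De Renzi]\label{T:main}
 Every modular category $\calC$ over an algebraically closed field $\Bbbk$ gives rise
 to an ETQFT $\hAC : \adCob \to \coCat$ such that
 \[
  \hAC(S^1) \cong \Proj(\calC).
 \]
\end{theorem}

Our 2-functor is the very one defined in \cite{D21}, and it extends the TQFT $\VC$ of
De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel \cite{DGGPR19}. No result of
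\cite{D21} is assumed. Beyond its definition, all we need to know about $\VC$ is that
the state space of a closed surface is a quotient of the skein module of any connected
3-manifold it bounds (Proposition~\ref{P:closed}). This fact is an input of \cite{D21}
too. We do not assume that $\VC$ is monoidal.

\subsection{Survey of previous literature}

The universal construction of TQFTs is due to Blanchet, Habegger, Masbaum, and Vogel
\cite{BHMV95}. In a semisimple setting, they also attached to each closed 1-manifold a
linear category whose morphism spaces are, by definition, state spaces of closed
surfaces. Kerler and Lyubashenko \cite{KL01} built extended theories from
non-semisimple modular categories, for connected surfaces only. De Renzi developed a
2-categorical universal construction in \cite{D17}, and applied it to $\VC$ in
\cite{D21}.

Several related results have appeared since. Hofer and Runkel \cite{HR24} extract from
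$\VC$ a modular functor, whose source has mapping classes as 2-morphisms. Lagiotis
\cite{L25} defines an undecorated non-compact ETQFT by generators and relations, using
a presentation of its source which is conjectured there. De Renzi \cite{D26} applies
the extended universal construction to a larger source, with no admissibility
condition on surfaces, and obtains all of $\calC$ as circle category. This calls for a
different target, and for completion under finite limits. We do not treat that variant.

Our proof borrows the following ideas. Lemma~\ref{L:state} says that the categories of
\cite{D21} can be described in the manner of \cite{BHMV95}. It rests on the standard
fact that a surface is adjoint to its orientation reversal, which also features in
\cite{D21,D26}. The arguments for domination (Lemma~\ref{L:domination}) and for discs
(Lemma~\ref{L:FK} and Proposition~\ref{P:circle}) are De Renzi's, see
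\cite[Lemma~6.3 \& Proposition~8.2]{D21}. That the skein category of the sphere is
governed by the M\"uger center is known from work of Gunningham, Jordan, and Safronov
\cite{GJS19} and of Kirillov and Tham \cite{KT20}. Proposition~\ref{P:unit} is an
instance of this principle, which we prove directly.

\subsection{Outline of the construction}

For a closed 1-manifold $\Gamma$, the linear category $\AC(\Gamma)$ has decorated
surfaces bounding $\Gamma$ as objects. The issue is to show that, after completion,
$\AC$ turns disjoint unions into tensor products. We proceed in three steps.
\begin{enumerate}
 \item Every object $x$ of $\AC(\Gamma)$ has an adjoint $\bar{x}$ inside $\adCob$, even
  though $\adCob$ is not rigid. It follows formally that
  $\AC(\Gamma)(x,y) \cong \VC(\bar{x} \circ y)$.
 \item By general position, every object is then a retract of a sum of objects made of
  discs and spheres.
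 \item Rotating a sphere transfers a twist from one pole to the other. So spheres only
  detect transparent objects of $\calC$, and, by the definition of modularity, they
  reduce to copies of the empty surface.
\end{enumerate}

The first step replaces the surgery arguments with corners, the dual 2-functor, and the
triviality criterion of \cite[Lemmas~6.1, 6.2, \& 6.4]{D21}. The third replaces the
evaluation of surgery diagrams in \cite[Lemma~7.1]{D21}. Together they make the
cut-and-paste argument of \cite[Proposition~7.3]{D21} unnecessary. In particular,
surgery presentations, red components, coends, and integrals stay confined to the
non-extended theory of \cite{DGGPR19}, and occur in none of our proofs.

\subsection*{Conventions}

Manifolds are compact and oriented, $I = [0,1]$, and linear means $\Bbbk$-linear. The
category of finite-dimensional vector spaces is denoted $\vect$. All 2-categories and
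2-functors are weak. We write $\circ$ and $\ast$ for horizontal and vertical
composition, and we omit coherence isomorphisms from formulas.

\section{TQFTs from modular categories}\label{S:TQFT}

In this section, we collect what we need from the non-extended theory.

\subsection{Modular categories}\label{S:modular}

Let $\calC$ be a finite ribbon category with unit $\one$, braiding $c$, and twist
$\theta$, so that $\theta_{Y^*} = (\theta_Y)^*$ and
\begin{equation}\label{E:balancing}
 \theta_{X \otimes Y} = c_{Y,X} \circ c_{X,Y} \circ (\theta_X \otimes \theta_Y).
\end{equation}
An object $X$ is \textit{transparent} if $c_{Y,X} \circ c_{X,Y} = \id_{X \otimes Y}$ for
all $Y \in \calC$. We assume throughout that $\calC$ is \textit{modular}: every
transparent object is a direct sum of copies of $\one$.

The full subcategory $\Proj(\calC)$ of projective objects is closed under direct sums,
retracts, duals, and tensor products with arbitrary objects
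\cite[Sections~4.2 \& 6.1]{EGNO15}. Its objects are direct sums of projective covers
$P_L$ of simple objects $L$, and $\calC(P_L,\one)$ has dimension $1$ if $L \cong \one$,
and $0$ otherwise. Every linear functor $\Phi : \Proj(\calC)^{\mathrm{op}} \to \vect$ is
isomorphic to $\calC(\_,X)$ for some $X \in \calC$. Indeed, if we write $\calC$ as the
category of finite-dimensional modules over a finite-dimensional algebra $R$, we can
take $X = \Phi(R)$.

Finally, $\Proj(\calC)$ carries a modified trace $\rmt$, which is non-degenerate: for
every non-zero morphism $f : V \to W$ of $\Proj(\calC)$ there is some $g : W \to V$ with
$\rmt_V(g \circ f) \neq 0$, see \cite[Section~2.3]{DGGPR19}.

\subsection{3-Manifold invariants}

A \textit{bichrome graph} consists of a \textit{blue} $\calC$-labeled ribbon graph
together with a \textit{red} unlabeled part. It is \textit{admissible} if it has a
\textit{projective edge}, that is, a blue edge with projective label. We denote by
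$\LC(M,T)$ the invariant of closed connected 3-manifolds with admissible bichrome graphs
of \cite[Theorem~3.8]{DGGPR19}. We keep the normalizations of that paper, as well as
its constants $\calD,\delta \in \Bbbk^\times$. We need just one value, which is immediate
from the definition: if $O_f \subset S^3$ is the closure of a coupon labeled by an
endomorphism $f$ of $V \in \Proj(\calC)$, then
\begin{equation}\label{E:S3}
 \LC(S^3,O_f) = \calD^{-1} \rmt_V(f).
\end{equation}
If $M$ is closed but possibly disconnected or empty, and $n \in \mathbb{Z}$, then
$\LC(M,T,n)$ stands for $\delta^n$ times the product of the invariants of the components.

\subsection{TQFTs}

A \textit{decorated surface} $x = (\Sigma,P,\lambda)$ is a surface with a finite set $P$
of oriented framed $\calC$-labeled interior points and a maximal isotropic subspace
$\lambda \subset H_1(\Sigma;\mathbb{R})$. The empty one is denoted $e$. A
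\textit{decorated cobordism} $(M,T,n)$ is a 3-dimensional cobordism with a bichrome graph
ending at the marked points, and with an integer $n$, the \textit{signature defect}. It
is considered up to diffeomorphism relative to the boundary, and it is
\textit{admissible} if each component missing the incoming surface contains a projective
edge. Under composition, defects add up to a Maslov index correction, which does not
depend on the graphs.

For a closed decorated surface $x$, the \textit{state space} $\VC(x)$ is the linear span
of admissible cobordisms from $e$ to $x$, modulo those combinations on which $\LC$
vanishes after gluing any admissible cobordism from $x$ to $e$. Gluing makes $\VC$ into
a functor. We have $\VC(e) = \Bbbk$ and $[M,T,n] = \delta^n [M,T,0]$. Disjoint union
induces a linear map
\begin{equation}\label{E:union}
 \VC(x) \otimes \VC(x') \to \VC(x \sqcup x'), \qquad
 [u] \otimes [u'] \mapsto [u \sqcup u'].
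\end{equation}
It is well-defined, since
$[u \sqcup u'] = \VC(\id_x \sqcup u')[u] = \VC(u \sqcup \id_{x'})[u']$. It is also
injective. Indeed, the linear forms $\VC(w)$ given by cobordisms $w$ with target $e$
separate vectors, hence so do the forms $\VC(w) \otimes \VC(w')$, and these are the
pull-backs of the forms $\VC(w \sqcup w')$.

Here is our main input. We write $F_\calC$ for the Reshetikhin--Turaev functor on blue
graphs in $D^2 \times I$ \cite{T94}.

\begin{proposition}[\cite{DGGPR19}]\label{P:closed}
 Let $x = (\Sigma,P,\lambda)$ be a closed decorated surface, and let $M$ be a non-empty
 connected cobordism from $\varnothing$ to $\Sigma$.
 \begin{enumerate}
  \item The vectors $[M,T,0]$, for $T$ blue and admissible, span $\VC(x)$.
  \item They satisfy the following \emph{skein relations}. Suppose some graphs $T_i$
   agree outside of a ball $D^2 \times I \subset M$, and that their common outer part
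   contains a projective edge. If their inner parts $T'_i$ satisfy
   $\sum_i \alpha_i F_\calC(T'_i) = 0$, then $\sum_i \alpha_i [M,T_i,0] = 0$.
 \end{enumerate}
\end{proposition}

For bichrome graphs, see \cite[Section~4.5]{DGGPR19}, in particular Proposition~4.11.
Red components are then turned blue by \cite[Lemma~4.5]{DGGPR19}.

\section{2-Category of admissible decorated cobordisms}\label{S:source}

In this section, we review the source of our ETQFTs, and we show that it contains the
adjoints we need.

Objects of $\adCob$ are closed 1-manifolds. A 1-morphism $\Gamma \to \Gamma'$ is a
decorated surface which is a cobordism from $\Gamma$ to $\Gamma'$, and which is
\textit{admissible}: each component missing $\Gamma$ carries a projective label. The
2-morphisms are admissible decorated cobordisms with corners. Both compositions are
given by gluing, and the tensor product by disjoint union, see
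\cite[Section~3]{D21} for the full definition. Note that horizontal composition along
$\varnothing$ is disjoint union.

If $x = (\Sigma,P,\lambda) : \varnothing \to \Gamma$ is a 1-morphism of $\adCob$, then
\textit{every} component of $\Sigma$ carries a projective label. Reversing the
orientations of $\Sigma$ and $P$ therefore gives a 1-morphism
$\bar{x} : \Gamma \to \varnothing$ of $\adCob$.

\begin{lemma}\label{L:adjoint}
 The 1-morphism $\bar{x}$ is right adjoint to $x$ in $\adCob$. The unit
 $\eta_x : e \Rightarrow \bar{x} \circ x$ is the cylinder
 $(\Sigma \times I,P \times I,0)$, with all of its boundary regarded as outgoing.
\end{lemma}

\begin{proof}
 Let $\epsilon_x : x \circ \bar{x} \Rightarrow \id_\Gamma$ be the same cylinder, with
 $\Sigma \times \partial I$ incoming, $\Gamma \times [\frac13,\frac23]$ outgoing, and the
 rest of $\Gamma \times I$ vertical. Its defect will be chosen shortly. Both $\eta_x$ and
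 $\epsilon_x$ have a projective edge in every component, so they are admissible. Each of
 the composites
 \[
  (\epsilon_x \circ \id_x) \ast (\id_x \circ \eta_x), \qquad
  (\id_{\bar{x}} \circ \epsilon_x) \ast (\eta_x \circ \id_{\bar{x}})
 \]
 is obtained by stacking four copies of the cylinder, and then folding together two
 adjacent copies of $\Gamma \times I$ in the lateral boundary. Over a collar of $\Gamma$,
 this is the product of $\Gamma$ with the folding of an arc in a side of a rectangle,
 which produces a rectangle again. So both composites are identities, except possibly
 for their defects.

 Choose the defect of $\epsilon_x$ so that the first composite is $\id_x$. By the
 interchange law, the second one is then idempotent (a classical remark, see
 \cite[Section~IV.1, Exercise~4]{M71}). Its defect $n$ thus satisfies $2n = n$, so it is
 $\id_{\bar{x}}$.
\end{proof}

As for any adjunction, given $y : \varnothing \to \Gamma$, we obtain a bijection between
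2-morphisms $m : x \Rightarrow y$ and their \textit{mates}
$m^\flat : e \Rightarrow \bar{x} \circ y$, given by
\begin{equation}\label{E:mate}
 m^\flat = (\id_{\bar{x}} \circ m) \ast \eta_x, \qquad
 m = (\epsilon_x \circ \id_y) \ast (\id_x \circ m^\flat).
\end{equation}
Geometrically, $m^\flat$ is $m$ with all of its boundary regarded as outgoing, up to a
shift of the defect which does not depend on the graph.

\section{2-Category of complete linear categories}\label{S:target}

In this section, we review the target of our ETQFTs, following \cite[Appendix~E]{D17}.

Linear categories, linear functors, and natural transformations form a symmetric
monoidal 2-category $\Cat$. Objects of $A \boxtimes A'$ are pairs of objects, its morphism
spaces are tensor products, and the unit is the one-object category $\Bbbk$. The
\textit{completion} $\hat{A}$ of $A$ is obtained by adjoining finite direct sums and
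images of idempotents. The categories which already have these form the 2-category
$\coCat$. Its tensor product and unit are the completions of those of $\Cat$, so that
completion is a symmetric monoidal 2-functor $\Cat \to \coCat$.

A linear functor is a \textit{c-equivalence} if its completion is an equivalence. A set
$D$ of objects \textit{dominates} $A$ if every identity morphism of $A$ is a finite sum of
morphisms factoring through objects of $D$. Equivalently, every object of $\hat{A}$ is a
retract of a direct sum of objects of $D$. Hence \textit{a fully faithful linear functor
whose image dominates is a c-equivalence}.

\section{Extended universal construction}\label{S:universal}

In this section, we define the 2-functor $\AC : \adCob \to \Cat$ of \cite{D17,D21},
along with its coherence data.

We start from the 2-functor $\adCob(\varnothing,\_)$ represented by the tensor unit. As
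in any symmetric monoidal 2-category, it is \textit{lax} symmetric monoidal. This means
that it has all the data of a symmetric monoidal 2-functor
\cite[Definition~D.16]{D17}, subject to the same axioms, except that its structure
functors need not be equivalences. These functors are $(x,x') \mapsto x \sqcup x'$ and the
inclusion of $e$, and 2-naturality is the interchange between $\circ$ and $\sqcup$. The
invertible modifications for associativity, units, and symmetry are the naturality
2-morphisms of the associator, unitors, and braiding of $\adCob$, evaluated on
1-morphisms with source $\varnothing$. Their axioms are the modification identities for
the coherence 2-morphisms of $\adCob$, evaluated on the same 1-morphisms.

Given $x,y : \varnothing \to \Gamma$, call a linear combination $m$ of 2-morphisms
$x \Rightarrow y$ \textit{negligible} if
\[
 \VC(\id_z \circ m) = 0 \quad \text{for every 1-morphism }
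 z : \Gamma \to \varnothing \text{ of } \adCob.
\]
Let $\AC(\Gamma)$ be the linearization of $\adCob(\varnothing,\Gamma)$ modulo negligible
combinations. Negligibility is preserved by vertical composition, because $\VC$ is a
functor. It is preserved by horizontal composition with any $s : \Gamma \to \Gamma'$,
because we can test with $z \circ s$. Taking $s = \id_\Gamma \sqcup x'$ or
$s = x' \sqcup \id_\Gamma$, we see that it is preserved by disjoint union too.

All of the above structure thus descends to the quotient. We obtain a lax symmetric
monoidal 2-functor $\AC$, whose structure functors we denote
\[
 \bfiota : \Bbbk \to \AC(\varnothing), \qquad
 \bfmu_{\Gamma,\Gamma'} : \AC(\Gamma) \boxtimes \AC(\Gamma') \to
 \AC(\Gamma \sqcup \Gamma').
\]
We define $\hAC : \adCob \to \coCat$ to be its completion.

\section{Morphism spaces and domination}

In this section, we identify the morphism spaces of $\AC(\Gamma)$, and we deduce that
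discs and spheres provide enough objects.

\begin{lemma}\label{L:state}
 For all objects $x,y$ of $\AC(\Gamma)$, the assignment $[m] \mapsto [m^\flat]$ is an
 isomorphism
 \[
  \AC(\Gamma)(x,y) \cong \VC(\bar{x} \circ y).
 \]
 Consequently, for every non-empty connected cobordism with corners $M$ between the
 surfaces underlying $x$ and $y$, the morphisms $[M,T,0]$ with $T$ blue and admissible
 span $\AC(\Gamma)(x,y)$ and satisfy the skein relations.
\end{lemma}

\begin{proof}
 Since taking mates is a bijection, it suffices to show that a linear combination $m$ is
 negligible if and only if $[m^\flat] = 0$. If $m$ is negligible, then
 $[m^\flat] = \VC(\id_{\bar{x}} \circ m)[\eta_x] = 0$. Conversely, for every
 $z : \Gamma \to \varnothing$, Equation~\eqref{E:mate} gives
 \[
  \VC(\id_z \circ m) = \VC(\id_z \circ \epsilon_x \circ \id_y) \circ
  \VC(\id_{z \circ x} \sqcup m^\flat).
 \]
 The rightmost map sends $[u]$ to the image of $[u] \otimes [m^\flat]$ under
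 \eqref{E:union}, so it vanishes if $[m^\flat] = 0$.

 For the second claim, apply Proposition~\ref{P:closed} to $M$ with all of its boundary
 regarded as outgoing, and transport the result along \eqref{E:mate}. This only prolongs
 blue edges and shifts all defects by a common integer, and the shift amounts to a power
 of $\delta$.
\end{proof}

\begin{lemma}\label{L:domination}
 Let $S$ be a non-empty disjoint union of discs and spheres with boundary $\Gamma$. Then
 the objects with underlying surface $S$ dominate $\AC(\Gamma)$.
\end{lemma}

\begin{proof}
 Let $x = (\Sigma,P,\lambda)$ be an object. Every closed surface bounds a connected
 3-manifold, so there are connected cobordisms with corners $N$ from $\Sigma$ to $S$ and
 $N'$ from $S$ to $\Sigma$. Their union $M = N \cup_S N'$ is connected, since
 $S \neq \varnothing$. By Lemma~\ref{L:state}, $\id_x$ is a linear combination of
 morphisms $[M,T,0]$ with $T$ blue and admissible. Isotope each $T$ so that its coupons
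 miss $S$, its edges are transverse to $S$, and a projective edge crosses every component
 of $S$. Cutting along $S$ then factors $[M,T,0]$ through the admissible object
 $(S,T \cap S,\{0\})$.
\end{proof}

Regard $D^2$ as a hemisphere of $S^2$. For $V \in \Proj(\calC)$, let $\rmF(V)$ and
$\rmK(V)$ be $D^2$ and $S^2$ respectively, with a single positive point labeled by $V$ at
the center of $D^2$. For a morphism $f$ of $\Proj(\calC)$, let $\rmF(f)$ and $\rmK(f)$ be
the classes of $D^2 \times I$ and $S^2 \times I$, with defect $0$, containing one vertical
strand with a coupon labeled by $f$.

\begin{lemma}\label{L:FK}
 These assignments define full linear functors
 \[
  \rmF : \Proj(\calC) \to \AC(S^1), \qquad \rmK : \Proj(\calC) \to \AC(\varnothing),
 \]
 and the image of each of them dominates its target.
\end{lemma}

\begin{proof}
 We may apply skein relations in a cylinder slightly smaller than $D^2 \times I$, because
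 the end of a projective edge always remains outside. This shows that $\rmF$ and $\rmK$
 are linear functors. It also reduces any blue graph in $D^2 \times I$ to a single coupon,
 so $\rmF$ is full by Lemma~\ref{L:state}. So is $\rmK$, since a graph in $S^2 \times I$
 generically misses the vertical line through the center of the opposite hemisphere, and
 can then be pushed into $D^2 \times I$.

 Now consider a disc or a sphere with any admissible set of marked points. Up to the
 isomorphism given by the trace of an isotopy, the points are lined up in $D^2$ with
 standard framings. Let $V \in \Proj(\calC)$ be the tensor product of their labels, with
 duals for negative points. A coupon labeled by $\id_V$ which fuses all strands is an
 isomorphism to $\rmF(V)$ or $\rmK(V)$, inverse to the coupon which splits them. We
 conclude by Lemma~\ref{L:domination}.
\end{proof}

\section{Monoidality}

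In this section, we prove that $\bfiota$ and $\bfmu_{\Gamma,\Gamma'}$ are c-equivalences.
The geometric ingredient is the following relation.

\begin{lemma}\label{L:rotation}
 For all $U \in \Proj(\calC)$ and $Y \in \calC$ we have
 \[
  \rmK(\theta_U \otimes \id_Y) = \rmK(\id_U \otimes \theta_Y).
 \]
\end{lemma}

\begin{proof}
 Conjugate both sides by the isomorphism which splits the point labeled by $U \otimes Y$
 into two points labeled by $U$ and $Y$. Each side becomes $S^2 \times I$ with two vertical
 strands, with a full twist on the first strand in one case, and on the second in the
 other. Choose coordinates in which the two points are the poles, and let $\rho_t$ be the
 rotation by $2\pi t$ about their axis. The diffeomorphism $(p,t) \mapsto (\rho_t(p),t)$ of
 $S^2 \times I$, known as the Gluck twist, fixes the boundary and both strands. Since
 $\rho_t$ turns the oriented tangent planes at the two poles in opposite directions, it
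 changes the framing of one strand by $+1$ and that of the other by $-1$. Hence the two
 decorated cobordisms are diffeomorphic relative to the boundary.
\end{proof}

\begin{proposition}\label{P:unit}
 The empty surface $e$ dominates $\AC(\varnothing)$, and $\bfiota$ is a c-equivalence.
\end{proposition}

\begin{proof}
 By Lemma~\ref{L:state} we have $\End(e) \cong \VC(e) = \Bbbk$. So $\bfiota$ is fully
 faithful, and only domination needs proof.

 Fix $W \in \Proj(\calC)$. As $\rmK$ is full, the spaces
 $\AC(\varnothing)(\rmK(V),\rmK(W))$ are finite-dimensional. By Section~\ref{S:modular},
 there exist $X \in \calC$ and an isomorphism
 \begin{equation}\label{E:represent}
  \AC(\varnothing)(\rmK(V),\rmK(W)) \cong \calC(V,X),
 \end{equation}
 natural in $V \in \Proj(\calC)$. We claim that $X$ is transparent. Given $Y \in \calC$,
 pick an epimorphism $p : U \to X \otimes Y$ with $U$ projective, and let
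 $h : U \otimes Y^* \to X$ correspond to $p$ by duality. Lemma~\ref{L:rotation} and the
 naturality of \eqref{E:represent} give
 \[
  h \circ (\theta_U \otimes \id_{Y^*}) = h \circ (\id_U \otimes \theta_{Y^*}).
 \]
 Since $\theta_{Y^*} = (\theta_Y)^*$, this reads
 $p \circ \theta_U = (\id_X \otimes \theta_Y) \circ p$. But
 $p \circ \theta_U = \theta_{X \otimes Y} \circ p$, and $p$ is an epimorphism, so
 \[
  \theta_{X \otimes Y} = \id_X \otimes \theta_Y \quad \text{for all } Y \in \calC.
 \]
 Taking $Y = \one$ yields $\theta_X = \id_X$, and then Equation~\eqref{E:balancing} proves
 the claim.

 By modularity, $X$ is a direct sum of copies of $\one$. Therefore, every morphism
 $f : V \to W$ of $\Proj(\calC)$ satisfies
 \begin{equation}\label{E:vanishing}
  \calC(f,\one) = 0 \quad \Longrightarrow \quad \rmK(f) = 0.
 \end{equation}
 Indeed, in this case $\calC(f,X) = 0$, so by \eqref{E:represent} precomposition with
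 $\rmK(f)$ annihilates $\id_{\rmK(W)}$.

 Applying \eqref{E:vanishing} to $\id_{P_L}$ shows that $\rmK(P_L)$ is a zero object for
 every simple $L \not\cong \one$. Hence $s = \rmK(P_{\one})$ dominates $\AC(\varnothing)$,
 by Lemma~\ref{L:FK}. Next, any endomorphism $f$ of $P_{\one}$ acts on the line
 $\calC(P_{\one},\one)$ by a scalar $\alpha$, and \eqref{E:vanishing} applied to
 $f - \alpha \, \id_{P_{\one}}$ gives $\rmK(f) = \alpha \, \id_s$. As $\rmK$ is full,
 $\End(s) = \Bbbk \, \id_s$.

 Finally, since $s$ dominates and $\End(e) = \Bbbk$, there are morphisms $u : e \to s$ and
 $w : s \to e$ with $w \ast u = \id_e$. Then $u \ast w$ is a non-zero idempotent in
 $\Bbbk \, \id_s$, so it equals $\id_s$. Thus $e \cong s$, and $e$ dominates.
\end{proof}

\begin{proposition}\label{P:mu}
 For all closed 1-manifolds $\Gamma$ and $\Gamma'$, the functor $\bfmu_{\Gamma,\Gamma'}$ is
 a c-equivalence.
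\end{proposition}

\begin{proof}
 Choose non-empty disjoint unions of discs and spheres $S$ and $S'$ with boundaries
 $\Gamma$ and $\Gamma'$. The image of $\bfmu_{\Gamma,\Gamma'}$ contains all objects with
 underlying surface $S \sqcup S'$, so it dominates by Lemma~\ref{L:domination}.

 Now let $x,y \in \AC(\Gamma)$ and $x',y' \in \AC(\Gamma')$, and set $a = \bar{x} \circ y$
 and $a' = \bar{x}' \circ y'$. Since $\eta_{x \sqcup x'} = \eta_x \sqcup \eta_{x'}$,
 Lemma~\ref{L:state} identifies the action of $\bfmu_{\Gamma,\Gamma'}$ on morphisms from
 $(x,x')$ to $(y,y')$ with the injective map
 \[
  \VC(a) \otimes \VC(a') \to \VC(a \sqcup a')
 \]
 of \eqref{E:union}. By Proposition~\ref{P:unit}, there are $w_i : a \Rightarrow e$ and
 $u_i : e \Rightarrow a$ and scalars $\alpha_i$ such that
 $\id_a - \sum_i \alpha_i \, u_i \ast w_i$ is negligible. Testing it with $z = a'$ shows
 that every $v \in \VC(a \sqcup a')$ is the image of
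 \[
  \sum_i \alpha_i \, [u_i] \otimes \VC(w_i \sqcup \id_{a'})(v).
 \]
 So the map is also surjective, and $\bfmu_{\Gamma,\Gamma'}$ is fully faithful.
\end{proof}

\begin{theorem}\label{T:monoidality}
 The lax structure of Section~\ref{S:universal} makes $\hAC : \adCob \to \coCat$ into a
 symmetric monoidal 2-functor.
\end{theorem}

\begin{proof}
 The 2-functor $\hAC$ is lax symmetric monoidal, being the composite of $\AC$ with the
 symmetric monoidal completion 2-functor. Its structure functors are equivalences by
 Propositions~\ref{P:unit} and \ref{P:mu}.
\end{proof}

\begin{remark}
 Along the way, we have reproved for admissible surfaces that \eqref{E:union} is an
 isomorphism, which is \cite[Theorem~4.12]{DGGPR19}. A reader who prefers to quote that
 theorem can skip Lemma~\ref{L:rotation}, and prove Proposition~\ref{P:unit} in one line:
 $[\eta_x] \in \VC(\bar{x} \sqcup x)$ is a sum of disjoint unions, so by \eqref{E:mate} and
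 Lemma~\ref{L:state}, $\id_x$ is a sum of morphisms factoring through $e$.
\end{remark}

\section{Identification of the image}

In this section, we compute the circle category, which completes the proof of
Theorem~\ref{T:main}, and we check that $\hAC$ extends $\VC$.

\subsection{Circle category}

The category $\Proj(\calC)$ is complete, so the next result gives the required
equivalence $\Proj(\calC) \cong \hAC(S^1)$.

\begin{proposition}\label{P:circle}
 The functor $\rmF$ of Lemma~\ref{L:FK} is a c-equivalence.
\end{proposition}

\begin{proof}
 By Lemma~\ref{L:FK}, only faithfulness is left. Let $f : V \to W$ be non-zero, and choose
 $g : W \to V$ with $\rmt_V(g \circ f) \neq 0$. The mate of $\rmF(g \circ f)$ is a ball
 containing an unknotted arc with a coupon labeled by $g \circ f$. Gluing in a ball with a
 trivial arc produces $(S^3,O_{g \circ f})$, whose invariant is non-zero by
 Equation~\eqref{E:S3}. Hence $\rmF(g \circ f) \neq 0$, and so $\rmF(f) \neq 0$.
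\end{proof}

\subsection{Closed surfaces}

By Proposition~\ref{P:unit}, the functor $\hAC(\varnothing)(e,\_)$ is an equivalence
$\hAC(\varnothing) \to \vect$. By Lemma~\ref{L:state}, it sends an admissible closed
surface $y$ to $\VC(y)$, and a cobordism $m$ between such surfaces to $\VC(m)$. Since
$\hAC(y)(e) = y$ and $\hAC(m)_e = [m]$, the restriction of $\hAC$ to
$\adCob(\varnothing,\varnothing)$ recovers $\VC$. In particular, its invariant of closed
3-manifolds is $\LC$.

\end{document}
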